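# Decimated polynomial filtering: complete exact diagonalization in nearly quadratic time and sublinear memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polynomial filtering method that returns all eigenpairs of a sparse symmetric $N\times N$ matrix is presented. Polynomially filtered exact diagonalization (POLFED) spends about $N^2$ operations on $N_{ev}$ eigenpairs and stores more than $N_{ev}$ vectors. We show that, up to logarithms, the same time suffices for all $N$ eigenpairs, with only polylogarithmically many vectors stored. A second version runs in time $N^{2+\gamma}$, for any $\gamma>0$, with working memory $N/2^{\Omega(\sqrt{\log N})}$, which is less than one eigenvector. Both results are proved in finite precision. They assume that no window of width about $1/N$ contains more than polylogarithmically many levels. This provably holds for Anderson models on arbitrary sparse graphs. For disordered spin chains it is expected but unproved, and the method can certify its own output.

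*Introduction.* Numerical studies of thermalization and many-body localization depend on highly excited eigenstates [1]. Shift-invert diagonalization [2] reaches them through a matrix factorization whose fill-in exhausts the memory. Sierant, Lewenstein and Zakrzewski removed this obstacle with POLFED [3], which applies the Lanczos iteration to a polynomial of the Hamiltonian. Their method remains the reference for such calculations [4].

Two limits remain. One run delivers a small fraction of the spectrum, and the memory grows with the number of eigenvectors requested. For example, the spectral form factor in Ref. [3] had to be truncated to 2500 levels for chains of 20 or more spins.

In this letter we introduce decimation-filtered exact diagonalization (DECFED), which lifts both limits. The POLFED filter factorizes, and its most expensive factors are shared by many target energies. Exploiting this brings the average cost of an eigenvector down to a polylogarithmic number of matrix-vector products. We then show that the calculation can be carried out without ever storing a state vector. The results are analytical, and the proofs are in the Supplementary Material.

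*Benchmark models.* We have in mind the chains of Ref. [3],

$$
\hat H=\sum_{l=1}^{2}\sum_{i=1}^{L}J_l\left(S^x_iS^x_{i+l}+S^y_iS^y_{i+l}+\Delta S^z_iS^z_{i+l}\right)+\sum_{i=1}^L h_iS^z_i , \tag{1}
$$

with bounded random fields $h_i$. At zero magnetization the dimension is $N=\binom{L}{L/2}$, and each row has $O(L)$ nonzero entries.

Our analysis applies to any real symmetric matrix $H$, rescaled so that $\|H\|\le 1/2$. We call $H$ *sparse* if the nonzero entries of any row can be listed in $\operatorname{polylog}N$ time, from a formula or from read-only input. The symbol $\tilde O$ hides polylogarithmic factors.

The spectrum enters through two integers, $K=2^n\ge 8$ and $r\le N$, chosen so that

$$
\text{no interval of length } 4\pi/K \text{ contains more than } r \text{ eigenvalues.} \tag{2}
$$

Eigenvalues are counted with multiplicity, and no minimal spacing is required. We call the spectrum *unclustered* if (2) holds with $r=\operatorname{polylog}N$ and $K=\tilde O(N)$.

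The task is to write out an $N\times N$ matrix $\tilde\Psi$ and a real diagonal matrix $\tilde E$ with

$$
\|\tilde\Psi^\dagger\tilde\Psi-1\|\le\varepsilon,\qquad \|H\tilde\Psi-\tilde\Psi\tilde E\|\le\varepsilon . \tag{3}
$$

Here $\varepsilon$ may be any inverse power of $N$, far below the level spacing. The output is write-only and does not count as memory. In applications, each eigenvector is measured and then discarded.

*Calculation of eigenpairs.* A POLFED run needs a number of products with $H$ proportional to the density of states, hence $\tilde O(N^2)$ operations. Reorthogonalization adds $NN_{ev}^2$. Covering the spectrum with $N/N_{ev}$ runs therefore costs at least of order $N^{5/2}$, and of order $N^3$ if only a few vectors are stored.

Eigenvalues alone are cheaper. They can be found with linear memory by Lanczos iteration without reorthogonalization [5,6], by low-storage filter diagonalization [7], or by the related method of Ref. [8]. To recover eigenvectors, these methods store a basis or repeat the iteration. One can store a whole Chebyshev sequence and Fourier transform it, in the spirit of Ref. [7], but this takes memory $N^2$.

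Dense diagonalization also needs memory $N^2$, and time $N^{\omega+o(1)}$ [9], where $\omega\le9/4$ [10]. Kelner's solver [11] handles one sparse linear system, that is, one shift-invert step, in $\tilde O(N^2)$ bit operations. The algorithms of Ref. [12] use nearly linear memory without spectral assumptions, but their time bounds are at least cubic. Table I summarizes the comparison.

| Method | Output | Time | Memory |
|---|---|---|---|
| POLFED [3,4] | $N_{ev}$ eigenpairs | $N^2+NN_{ev}^2$ | $NN_{ev}$ |
| POLFED, repeated | all eigenpairs | $N^3/N_{ev}+N^2N_{ev}$ | $NN_{ev}$ |
| Low-storage methods [5–7] | all eigenvalues | $N^2$ | $N$ |
| Stored Chebyshev sequence | all eigenpairs | $N^2$ | $N^2$ |
| Dense [9,10] | all eigenpairs | $N^{9/4+o(1)}$ | $N^2$ |
| Result 1 | all eigenpairs | $N^2$ | $N$ |
| Result 2 | all eigenpairs | $N^{2+\gamma+o(1)}$ | $N\,2^{-\sqrt{\gamma\log_2N}}$ |

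TABLE I. Costs for sparse matrices with unclustered spectrum, up to polylogarithmic factors.

*DECFED algorithm.* Write the eigenvalues as $E=\cos\theta$, with $\theta\in[\pi/3,2\pi/3]$. Put $\delta=2\pi/K$ and choose targets $\theta_a=\theta_0+a\delta$, $a=0,\dots,K-1$, with a random offset $\theta_0\in[0,\delta)$. *Cell* $a$ is the range $|\theta-\theta_a|\le\delta/2$. Only cells that meet $[\pi/3,2\pi/3]$ are needed.

Let $V$ be a random $N\times r$ block, specified in the Supplementary Material. The recurrence for the Chebyshev polynomials $T_t$ reads

$$
Z=\begin{pmatrix}2H&-1\\1&0\end{pmatrix},\qquad X_{0,0}=\begin{pmatrix}V\\HV\end{pmatrix},\qquad Z^tX_{0,0}=\begin{pmatrix}T_t(H)V\\T_{t-1}(H)V\end{pmatrix}.
$$

Our filter is built from

$$
D(z)=\frac1K\sum_{t=0}^{K-1}z^t=\prod_{j=1}^{n}\frac{1+z^{m_j}}2,\qquad m_j=K/2^j . \tag{4}
$$

The upper half of $D(e^{-i\theta_a}Z)^qX_{0,0}$ has the form $F_a(H)V$, where $F_a$ is a polynomial peaked at cell $a$. For $q=1$, the real part of $F_a$ is the POLFED filter, up to normalization and the constant term. A power $q=O(\ell)$, where $\ell=\log_2(NK/\varepsilon)$, suppresses its side lobes.

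The $j$-th factor in (4) involves the target only through the phase $e^{-i\theta_am_j}$, which depends only on $a\bmod 2^j$. The factor of highest degree thus has two versions, the next has four, and so on. We arrange them in a binary tree,

$$
X_{j,b}=\left[\frac{1+e^{-i\theta_bm_j}Z^{m_j}}2\right]^{q}X_{j-1,\;b\bmod 2^{j-1}},\qquad 0\le b<2^j . \tag{5}
$$

A node at depth $j$ retains every $2^j$-th cell. The retained cells move apart as the number of nodes grows, so they become cheaper to separate. Each depth costs $2^j\cdot qm_jr=qrK$ products with $H$, and the whole tree costs $qrK\log_2K$. A depth-first traversal stores only the blocks on the current path.

At leaf $a$, let $Y$ be the upper half of $X_{n,a}$, and let $[\sigma-w,\sigma+w]$ be the energy range of the cell. We form

$$
Q=Y\,(Y^\dagger Y+4^{-q})^{-1/2},\qquad M=Q^\dagger\left[w^2-(H-\sigma)^2\right]Q . \tag{6}
$$

The columns of a matrix $C$ are taken to be the orthonormal eigenvectors of $M$ with eigenvalues above $\tfrac12(KN)^{-2}$. We diagonalize the small matrix $(QC)^\dagger H(QC)$ and output its eigenvalues, together with the correspondingly rotated columns of $QC$. Vectors from different cells are never orthogonalized against each other.

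**Result 1.** *Assume (2). With probability $1-O(1/N)$, DECFED outputs a decomposition satisfying (3). It uses $O(rK\ell\log K)$ products of $H$ with a vector and $O(r^2KN\ell^2)$ other arithmetic operations. It stores $O(r\log K)$ vectors and works with $O(\ell)$-bit numbers.*

For a sparse unclustered matrix, this is $\tilde O(N^2)$ bit operations and $\tilde O(N)$ memory. The time is optimal up to logarithms, since the output has $N^2$ entries.

The Gaussian density of states of (1) peaks at $O(N\sqrt L)$ in our units. Uncorrelated levels with that density give $r=O(L)$ and $rK=O(N\sqrt L)$. With these values, an eigenpair costs $O(L^{5/2})$ products on average, and $O(L^2)$ vectors are stored.

The identity (4) is familiar from phase estimation [13] and from quantum state preparation with successively halved evolution times [14]. The sharing pattern (5) is that of the decimation-in-frequency Fourier transform [15], which has also been used to project onto eigenspaces of group-theoretic operators [16]. Our contribution is to turn it into a stable low-memory eigensolver for an unknown spectrum.

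*Memory below one state vector.* A deep product of sparse matrices can be evaluated on pieces of a vector by recomputing intermediate results [17–19]. However, saving a factor $2^k$ in memory at depth $d$ costs a factor $d^{\,O(k)}$ in time. Our filters have depth about $N$, so this approach alone saves only a constant factor in polynomial time.

We avoid the long recomputation by working in one energy band of width $\eta=2^{-k}$ at a time. The band contains $\tilde O(\eta N)$ levels, so a state $\psi$ within it is determined by a random sketch $\Pi\psi$ of about that length [20]. The sketch can be decoded without knowing any eigenvector, by an iteration modeled on the reconstruction of band-limited functions [21].

The decoder has depth only $\tilde O(2^k)$, so it can be recomputed piecewise at an overhead of about $2^{k^2}$. The tree (5) then runs entirely on sketches.

**Result 2.** *Let $H$ be sparse and unclustered, let $\varepsilon\ge N^{-O(1)}$, and let $1\le k=O(\sqrt{\log N})$. With probability $1-O(1/N)$, a decomposition satisfying (3) can be written out in*

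$$
N^2\,2^{\,k^2+O(k\log\log N)}\ \text{ bit operations, with }\ \tilde O(N/2^k)\ \text{ bits of working memory.} \tag{7}
$$

The choice $k=\lfloor\sqrt{\gamma\log_2N}\rfloor$ gives the last row of Table I. The choice $k\sim(\log N)^{1/3}$ gives time $N^{2+o(1)}$, with memory still smaller than one vector by more than any power of $L$.

*Level statistics.* Both results hold without any spectral assumption for Anderson models with a bounded density of on-site energies, on any graph of polylogarithmic degree. This follows from the generalized Minami estimate [22]. Adding diagonal noise of size $\varepsilon$ also shows that every real symmetric matrix can be diagonalized to accuracy $O(\varepsilon)$, with $\tilde O(N/\varepsilon)$ products and polylogarithmically many stored vectors.

For the interacting chains (1), we do not prove that the spectrum is unclustered. This is expected for both Poisson and Wigner–Dyson statistics. Correctness need not rest on that expectation: DECFED can certify (3) from data available at the leaves, and $r$ can be doubled until the test passes.

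*Conclusions.* Polynomial filtering can deliver the entire eigendecomposition at nearly the asymptotic cost that POLFED pays for one narrow window. The memory can be kept nearly linear, or pushed below one state vector at an arbitrarily small cost in the time exponent. To our knowledge, neither combination was previously available.

Result 1 gives the untruncated spectral form factor, all eigenstate expectation values of local operators, and the diagonal ensemble in one pass. Entanglement entropies require an additional $O(N^{3/2})$ operations per state.

We have not implemented the method. Its constants, including the working precision, are not optimized, and Result 2 is an asymptotic statement. Whether memory $N^{1-c}$ is compatible with time polynomial in $N$ is left open.

## Supplementary Material

### Convergence of DECFED

Norms are spectral norms. A matrix written as $O(x)$ has norm at most an absolute constant times $x$.

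*Filter.* Since $T_t(\cos\theta)=\cos t\theta$, leaf $a$ holds $Y=F_a(H)V$ with

$$
F_a(\cos\theta)=\tfrac12D\big(e^{i(\theta-\theta_a)}\big)^q+\tfrac12D\big(e^{-i(\theta+\theta_a)}\big)^q .
$$

We have $|D(e^{i\alpha})|=|\sin(K\alpha/2)|/(K|\sin(\alpha/2)|)$. This is at least $2/\pi$ for $|\alpha|\le\delta/2$, and at most $\pi/(K|\alpha|)\le1/2$ for $\delta\le|\alpha|\le\pi$. Because $K\ge8$, the angle $\theta+\theta_a$ is at least $\delta$ away from every multiple of $2\pi$. For $q\ge3$, the values of the filter on the spectrum therefore obey

$$
|F_a|\ge\tfrac14(2/\pi)^q\ \text{ in the cell},\qquad |F_a|\le2^{-q}\ \text{ for }|\theta-\theta_a|\ge\delta . \tag{S1}
$$

No other property of the filter is used below.

*Cell edges.* Draw $\theta_0$ uniformly from the $N^2$ multiples of $\delta/N^2$ in $[0,\delta)$. With probability at least $1-2/N$, no level has its angle closer than $\delta/N^2$ to a cell edge.

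The cells in use lie in $[\pi/12,11\pi/12]$, where $\sin\theta>1/4$. Every level is then at least $\mu=1/(KN^2)$ away from every edge in energy. Also $w=\sin\theta_a\sin(\delta/2)\ge1/K$. Hence $A=w^2-(H-\sigma)^2$ satisfies

$$
A\ge\lambda:=(KN)^{-2}\ \text{ on the eigenvectors of the cell},\qquad A\le0\ \text{ on all others}. \tag{S2}
$$

*Starting block.* The columns of $V$ are independent. Each consists of the first $N$ entries of a product $x\otimes y$ of two vectors of length $\lceil\sqrt N\rceil$. The entries of $x$ and $y$ are independent and uniform on $N^3$ equally spaced points spanning $[-1,1]$. Thus $\|V\|\le N$, and $V$ is described by $O(r\sqrt N)$ numbers.

Fix a real unit vector $u$, pad it with zeros, and reshape it into a square matrix $U$. Some entry satisfies $|U_{ij}|\ge N^{-1/2}$. Conditioning on all entries of $y$ except $y_j$ gives

$$
\Pr\big[|(Uy)_i|\le N^{-3}\big]\le N^{-5/2}+N^{-3}.
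$$

Outside this event, conditioning on everything except $x_i$ gives $\Pr[|x^TUy|\le N^{-6}]\le2N^{-3}$. A column $v$ of $V$ therefore obeys

$$
\Pr\big[|u^Tv|\le N^{-6}\big]\le4N^{-5/2}. \tag{S3}
$$

Let $\Phi$ contain real orthonormal eigenvectors for the $m'$ levels with $|\theta-\theta_a|<\delta$. By (2), $m'\le r$. Let $G$ be the square matrix formed by the first $m'$ columns of $\Phi^TV$.

For each column of $G$, choose a unit vector normal to the other columns, and apply (S3) to its image under $\Phi$. The column is farther than $N^{-6}$ from the span of the others, except with probability $4N^{-5/2}$. The rows of $G^{-1}$ have norms equal to the inverses of these distances, so $\|G^{-1}\|\le N^7$.

Each level is counted for at most two cells. The bound thus holds for all cells together with probability at least $1-8N^{-3/2}$.

*The leaf spans the cell.* Let $\Psi$ consist of the $m$ columns of $\Phi$ that belong to the cell, with eigenvalue matrix $\Lambda$. Using $G^{-1}$, solve $\Phi^TVC_0=\Phi^T\Psi F_a(\Lambda)^{-1}$. By (S1), $\|C_0\|\le4N^7(\pi/2)^q$. Moreover,

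$$
YC_0=\Psi+F_a(H)(1-\Phi\Phi^T)VC_0,\qquad\text{so}\qquad\|YC_0-\Psi\|\le2^{-q}N\|C_0\| .
$$

If the computed $Y$ carries an error of at most $2^{-q}N$, this bound at most doubles. We allow such an error from now on.

With $\tau=4^{-q}$, Eq. (6) gives $\|Q\|\le1$ and $1-QQ^\dagger=\tau(YY^\dagger+\tau)^{-1}$. The latter matrix has norm at most 1, and its product with $Y$ has norm at most $\sqrt\tau/2$. Writing $\Psi=YC_0+(\Psi-YC_0)$, we find

$$
\|(1-QQ^\dagger)\Psi\|\le\xi:=10N^8(\pi/4)^q . \tag{S4}
$$

*Extraction.* Take $q$ so large that $\xi\ll\lambda$. If $m=0$, then $M\le0$ and nothing is output. Otherwise put $\Gamma=Q^\dagger\Psi$ and $A_c=w^2-(\Lambda-\sigma)^2$. Since $\|A\|=O(1)$, Eq. (S4) yields

$$
Q\Gamma=\Psi+O(\xi),\qquad\Gamma^\dagger\Gamma=1+O(\xi),\qquad M\Gamma=\Gamma A_c+O(\xi).
$$

We may replace $\Gamma$ by its polar factor, an isometry with the same range, without changing these estimates.

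If a vector $c$ is orthogonal to that range, then $Qc$ is orthogonal to $\Psi$, and $c^\dagger Mc\le0$ by (S2). With respect to the range and its complement, we thus have

$$
M=A_c\oplus M_-+O(\xi),\qquad A_c\ge\lambda,\quad M_-\le0 .
$$

By Weyl's inequality, exactly $m$ eigenvalues of $M$ exceed $\lambda/2$. No level is lost and no spurious level appears.

The Davis–Kahan theorem bounds the rotation of an invariant subspace by the perturbation divided by the gap [23]. It gives $C=\Gamma U_1+O(\xi/\lambda)$ with $U_1$ unitary, and hence $QC=\Psi U_1+O(\xi/\lambda)$. After the final diagonalization, the output of the cell satisfies

$$
\tilde\Psi_a=\Psi U_2+O(\xi/\lambda),\qquad\tilde E_a=U_2^\dagger\Lambda U_2+O(\xi/\lambda), \tag{S5}
$$

with $U_2$ unitary. Its residual is therefore $O(\xi/\lambda)$.

The exact blocks $\Psi U_2$ of all cells together form a unitary matrix, and at most $N$ cells are nonempty. Both errors in (3) are consequently

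$$
O(\sqrt N\,\xi/\lambda)=O\big(N^{21/2}K^2(\pi/4)^q\big).
$$

A choice $q=O(\ell)$ makes them smaller than $\varepsilon$.

### Technical details of DECFED

*Rounding errors.* In terms of Chebyshev polynomials of the second kind,

$$
Z^t=\begin{pmatrix}U_t(H)&-U_{t-1}(H)\\U_{t-1}(H)&-U_{t-2}(H)\end{pmatrix}. \tag{S6}
$$

On $[-1/2,1/2]$ we have $|U_t|\le2/\sqrt3$, so $\|Z^t\|<3$.

Every intermediate block in (5) is obtained from $X_{0,0}$ by a polynomial in $Z$ whose coefficients have absolute sum at most 1. An error made at any step reaches a leaf through a polynomial of the same kind. It is therefore amplified by less than 3. A path from the root to a leaf contains $O(qK)$ steps, so $O(\ell)$ bits keep the error in $Y$ below $2^{-q}N$.

The work at a leaf uses only the three $r\times r$ matrices $Y^\dagger H^jY$, $j=0,1,2$, followed by one multiplication of $Y$ by a small matrix. It has three stages:

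1. An inverse square root of a matrix with eigenvalues at least $4^{-q}$.
2. The selection of an invariant subspace across a gap of at least $\lambda/2$.
3. A diagonalization for which only small residuals and orthogonality are required.

With backward stable dense routines, each stage amplifies errors by at most $2^{O(\ell)}$. Again $O(\ell)$ bits suffice.

*Cost.* The tree takes $O(qrKn)$ products, each accompanied by $O(N)$ arithmetic operations. Each of the at most $K$ leaves takes $O(r)$ products and $O(Nr^2+r^3\ell)$ operations. The traversal stores $n+O(1)$ blocks of $2r$ vectors. This completes the proof of Result 1.

*Certification.* Put $\zeta=\varepsilon\mu/(4N)$ and test the following conditions:

1. The total number of returned pairs is $N$.
2. In every cell, the residual and the deviation from orthonormality are at most $\zeta$.
3. Every returned energy lies in its own cell, at least $\mu/2$ from the edges.

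Suppose the test passes. Two vectors from different cells then have energies at least $\mu$ apart. Evaluating the matrix element of $H$ between them in two ways bounds their overlap by $3\zeta/\mu$. The errors in (3) are thus at most $\zeta+3N\zeta/\mu\le\varepsilon$ and $\sqrt N\zeta\le\varepsilon$, regardless of (2).

Conversely, if (2) holds, (S5) shows that the test passes with probability $1-O(1/N)$ for a suitable $q=O(\ell)$. An unknown $r$ can therefore be found by doubling it in trial runs without output. The successful run is then repeated with the same random numbers.

### Level clustering in random models

Let $H=H_0+\operatorname{diag}(u_1,\dots,u_N)$. Here $H_0$ is any fixed symmetric matrix, and the $u_i$ are independent with densities bounded by $p$. The generalized Minami estimate [22] states that, for every interval $I$,

$$
\Pr[I\text{ contains at least }m\text{ eigenvalues}]\le(\pi p|I|N)^m/m!\,.
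$$

Take the smallest admissible $K\ge8\pi^2pN$. Every interval of length $2\delta$ lies inside one of the intervals $[j\delta,(j+4)\delta]$, and $O(K)$ of these meet $[-1/2,1/2]$. For each of them $\pi p|I|N\le1$. Condition (2) therefore fails with probability $O(K)/(r+1)!$, which is $O(1/N)$ for some $r=O(\log KN)$.

For Anderson models of fixed disorder strength on graphs of polylogarithmic degree, $p=\operatorname{polylog}N$ after rescaling. Their spectra are thus unclustered with high probability. For an arbitrary $H_0$, uniform noise of size $\varepsilon$ has $p=O(1/\varepsilon)$, which gives the count $\tilde O(N/\varepsilon)$ stated in the main text.

For $N$ independent levels with probability density $O(\sqrt L)$, take $K=\Theta(N/\sqrt L)$. Each of the intervals above then has mean occupation $O(L)$. The Chernoff bound and a union bound give $r=O(L)$.

### Diagonalization on sketches

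We now prove Result 2. Put $\eta=2^{-k}$. Condition (2) implies $rK\ge N$, so $\delta\le\eta$ for large $N$.

Assign each cell to the multiple $E_*$ of $\eta$ nearest to its midpoint. The cell then lies in $|E-E_*|\le\eta$. The $O(1/\eta)$ values of $E_*$ are treated one after another, with the same $V$ and $\theta_0$.

*Sketch.* Let $P$ project onto the levels with $|E-E_*|\le4\eta$. By (2), its rank is at most $r(\eta K+1)=\tilde O(\eta N)$.

We use the sparse embedding theorem of Nelson and Nguyễn [20], with distortion $1/5$ and failure probability $N^{-2}$. For $d_0\le N$, it provides a random $s\times N$ matrix $\Pi$, with $s=O(d_0\log^8N)$, which has the following properties:

- Its columns have unit norm and $O(\log^3N)$ nonzero entries.
- Any column can be generated in polylogarithmic time from a seed of polylogarithmic length.
- On any fixed subspace of dimension at most $d_0$, its singular values lie in $[4/5,6/5]$, with probability at least $1-N^{-2}$.

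We may therefore choose $\eta N\le s=\tilde O(\eta N)$ so that, with probability $1-O(1/N)$, every band satisfies

$$
\|P(1-\Pi^T\Pi)P\|\le1/2 .
$$

If $s\ge N$, Result 1 already gives (7), so assume $s<N$. Note that $\|\Pi\|\le\sqrt N$.

*Decoder.* For $l=1,2,3$, let $f_l$ be a function of $H$ with values in $[0,1]$. It equals 1 for $|E-E_*|\le l\eta$ and vanishes for $|E-E_*|\ge(l+1)\eta$. Thus $f_2f_1=f_1$, $f_3f_2=f_2$ and $Pf_3=f_3$. Define

$$
B=f_3(1-\Pi^T\Pi)f_3,\qquad R=f_2(1-B)^{-1}f_3\Pi^T,\qquad H_s=\Pi HR .
$$

Then $\|B\|\le1/2$ and $\|R\|\le2\sqrt N$. If $f_3\psi=\psi$, we have $f_3\Pi^T\Pi\psi=(f_3^2-B)\psi=(1-B)\psi$. Hence

$$
R\,\Pi\psi=f_2\psi\qquad\text{whenever }f_3\psi=\psi . \tag{S7}
$$

On the $H$-invariant subspace $f_2\psi=\psi$, this gives $R\Pi\psi=\psi$ and $H_s\Pi\psi=\Pi H\psi$.

Now run the tree (5) with the $s\times s$ matrix $H_s$ in place of $H$, and with $\Pi f_1V$ in place of $V$. Leaf $a$ holds $\Pi Y$, where $Y=F_a(H)f_1V$, and $R$ recovers $Y$ from it. For the cells assigned to $E_*$, the filter $F_af_1$ still satisfies (S1). The convergence proof therefore applies unchanged.

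*Stability.* The matrix $H_s$ need not be symmetric, so errors require a separate bound. Every vector in the range of $HR$ is fixed by $f_3$. Equation (S7) then gives $H_s^t=\Pi H(f_2H)^{t-1}R$ for $t\ge1$. It follows that

$$
U_t(H_s)=U_t(0)+\Pi H\,u_t(f_2H)\,R,\qquad u_t(x)=\frac{U_t(x)-U_t(0)}{x}.
$$

The matrix $f_2H$ is symmetric with norm at most $1/2$. On $[-1/2,1/2]$, we have $|u_t|\le\max|U_t'|=O(t)$. By (S6), the $t$-th power of the sketched version of $Z$ has norm $O(N(t+1))$.

The earlier rounding argument now shows that errors are amplified by at most $N^{O(1)}$. It is therefore enough to apply $H_s$, $R$ and $\Pi f_1$ to accuracy $N^{-c}$, for a sufficiently large constant $c$.

*A short program for the decoder.* Let $\nu$ be a large multiple of $\ln N$, and put $x_\pm=E_*\pm(l+\tfrac12)\eta$. Consider

$$
\tfrac12\operatorname{erf}\!\big[2\sqrt\nu\,(x-x_-)/\eta\big]-\tfrac12\operatorname{erf}\!\big[2\sqrt\nu\,(x-x_+)/\eta\big].
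$$

On the real axis, this function lies within $e^{-\nu}$ of an admissible $f_l$. On the Bernstein ellipse of parameter $\varrho=e^\eta$, it is bounded by $M_0=e^{O(\nu)}$.

Truncating its Chebyshev series at degree $t$ causes an error of at most $2M_0\varrho^{-t}/(\varrho-1)$ [24]. Degree $O(\eta^{-1}\log N)$ therefore suffices. The coefficients are bounded by 2 and can be computed in time $N^{o(1)}$.

We evaluate $(1-B)^{-1}x_0$ by $O(\log N)$ iterations of $x\leftarrow x_0+Bx$. Each of $H_s$, $R$, $HR$ and $\Pi f_1$ thereby becomes a program of

$$
d=O(\eta^{-1}\log^2N)
$$

linear steps on a constant number of length-$N$ registers. A step rescales one register and adds to it a multiple of $1$, $H$, $\Pi$ or $\Pi^T$ applied to another. Here $\Pi$ is padded with zero rows.

Every contiguous segment of this program has norm $N^{O(1)}$. To see this, note that complete iterations overwrite their scratch registers and apply an approximation of $B$ with norm at most $3/4$. The rest of the segment contains a bounded number of factors $\Pi$ and $\Pi^T$ and of partial Chebyshev sums. Those sums are controlled by (S6).

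*Evaluation without storing the registers.* We use the recursion of Refs. [17–19]. Split the registers into $\beta=O(N/s)=O(2^k)$ groups of at most $s$ entries.

Any block of a single step can be applied to one group in time $\tilde O(s)$. For $H$ and $\Pi^T$ we enumerate rows, and for $\Pi$ we enumerate columns. For a segment with halves $\mathcal A'$ and $\mathcal A''$, we evaluate

$$
(\mathcal A''\mathcal A')_{IJ}\,x=\sum_{I'=1}^{\beta}\mathcal A''_{II'}\big(\mathcal A'_{I'J}\,x\big)
$$

recursively, one term at a time. Each level of the recursion stores $O(s)$ numbers and makes $2\beta$ calls. A block of the whole program thus takes $O(s\log d)$ numbers of memory and time

$$
\tilde O(s)\,(2\beta)^{\lceil\log_2d\rceil}\le N\,2^{\,k^2+O(k\log\log N)} . \tag{S8}
$$

Since all segments have norm $N^{O(1)}$, each level amplifies rounding errors by at most $N^{O(1)}$. Numbers with $O(\log^2N)$ bits are therefore sufficient.

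*Total cost.* The initial sketches are sums over the groups of $V$, whose entries are generated from its product form. At a leaf, the groups of $Y$ and $HY$ are decoded one at a time to accumulate the three matrices $Y^\dagger H^jY$. The eigenvectors are then decoded and written out group by group.

There are $O(2^k)$ bands. Each needs $\tilde O(N)$ applications of the above programs, and each application involves at most $\beta$ blocks. Multiplying by (S8) gives the time in (7).

The memory holds polylogarithmically many vectors of length $s$, the $\tilde O(\sqrt N)$ numbers describing $V$, and $N^{o(1)}$ further numbers. The total is $\tilde O(N/2^k)$ bits, which completes the proof of Result 2.
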